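\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bC}{\mathbf{C}}

\title{A short proof of optimal multiple change-point detection\\
for high-dimensional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pilliat, Carpentier and Verzelen showed that a bottom-up aggregation of local
tests converts testing guarantees into change-point guarantees, and used it to
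obtain the minimax detection rate for sparse changes in a Gaussian mean. This
note gives short proofs of both results. The aggregation theorem is derived
from two observations on intervals. The upper bound is obtained with a single
mixture statistic, whose power against all sparsities follows from one coupling
and one application of Jensen's inequality. The matching lower bound uses a
single prior. Neither bound requires separating sparse from dense changes.
\end{abstract}

\section{Introduction}

A natural way of finding several change-points in a time series is to test for
homogeneity on many windows and then to combine the outcomes. Pilliat,
Carpentier and Verzelen~\cite{PCV} proved a general theorem on one such
combination. They deduced from it the minimal signal strength at which a change
in a high-dimensional mean can be detected. Our purpose is to prove these
results more simply and under the same hypotheses. We first recall the two
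settings, and then explain what is different in the proofs.

\subsection{General change-point setting}

One observes $y_1,\dots,y_n$, with marginal laws $\P_1,\dots,\P_n$, and is
interested in a functional $\Gamma(\P_t)$. The change-points
$\tau_1<\dots<\tau_K$ are the times $t\in\{2,\dots,n\}$ at which
$\Gamma(\P_t)\ne\Gamma(\P_{t-1})$. Set $\tau_0=1$ and $\tau_{K+1}=n+1$. For
$k\in[K]=\{1,\dots,K\}$, the \emph{length} and the \emph{cell} of $\tau_k$ are
\[
r_k=\min(\tau_k-\tau_{k-1},\,\tau_{k+1}-\tau_k)\le \frac n2\,,\qquad
\Big[\frac{\tau_{k-1}+\tau_k}{2},\frac{\tau_k+\tau_{k+1}}{2}\Big].
\]
Following~\cite{VFLR,PCV}, an estimator
$\hat\tau=(\hat\tau_1,\dots,\hat\tau_{\hat K})$ has the no-spurious property
\textbf{(NoSp)} if every estimate lies in a cell and no cell contains two
estimates. We measure its error at $\tau_k$ by
$d(\hat\tau,\tau_k)=\min_j|\hat\tau_j-\tau_k|$. Some change-points may be too
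weak to be found, so this error is only controlled for the significant ones.

\subsection{Sparse multivariate setting}

The main application is the model
\begin{equation}\label{eq:model}
y_t=\theta_t+\varepsilon_t\in\R^p,\qquad
\varepsilon_1,\dots,\varepsilon_n\ \text{i.i.d.}\ \cN(0,\sigma^2I_p),
\end{equation}
where $\sigma$ is known and $\Gamma(\P_t)=\theta_t$. We write
$\Theta=(\theta_1,\dots,\theta_n)$. The jump $\theta_{\tau_k}-\theta_{\tau_k-1}$
has Euclidean norm $\Delta_k$ and has $s_k$ non-zero coordinates. Fix
$\delta\in(0,1)$ and put
\[
\psi(s,g)=s\log\Big(1+\frac{\sqrt{pg}}{s}\Big)+g\,,\qquad
\gamma_r=\log\frac{n}{r\delta}\,.
\]
It is shown in~\cite{PCV} that the detection threshold for the \emph{energy}
$r_k\Delta_k^2$ is of order $\sigma^2\psi(s_k,\gamma_{r_k})$.

\subsubsection{Our contribution}

We reprove the following three results.
\begin{itemize}
\item \emph{The aggregation theorem} \cite[Theorem 1]{PCV} is our
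Theorem~\ref{th:generic}. The original proof goes through two auxiliary
propositions and an induction on the scales. Ours consists of two direct
observations on intervals.

\item \emph{The upper bound} \cite[Corollaries 2 and 3]{PCV} is our
Theorem~\ref{th:upper}, and this is the largest simplification. The original
proof combines $\chi^2$, Berk--Jones and partial norm tests, by means of four
propositions and seven lemmas. We use one statistic, and analyze it in
Proposition~\ref{prop:test} with only the inequalities of Markov and Jensen.
The key fact is that a squared Gaussian variable with a non-zero mean is
distributed as a squared centered one plus an independent non-negative term.
The logarithm of our statistic is convex in the squared coordinates. It
therefore exceeds a null statistic by an amount that depends only on the number
and the total of these terms.

\item \emph{The lower bound} \cite[Theorem 2]{PCV} is our
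Theorem~\ref{th:lower}. One prior replaces the three cases of the original
proof.
\end{itemize}
The proofs, in Appendix~\ref{sec:proofs}, use no result of~\cite{PCV}. For
completeness, Appendix~\ref{sec:original} shows that the same coupling also
yields the upper bound for the three tests used in~\cite{PCV}. Nothing else
depends on that appendix.

\subsubsection{Related work}

The aggregation algorithm, the dyadic grid, the reduction to local tests and
the rate $\psi$ are taken from~\cite{PCV}. Related ways of selecting short
windows first appear in~\cite{BCF,CC}. For a recent and different bottom-up
method, see~\cite{MWF}.

The closest alternative proof of the upper bound that we know is due to Moen,
Glad and Tveten~\cite{MGT}, who build on~\cite{CCT,LGS}. They maximize a
thresholded sum of squares over a grid of sparsities, with different tunings in
the sparse and dense regimes. Their guarantee has $\log n$ in place of
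$\gamma_{r_k}$, and it assumes that every change-point is significant.

The form of our statistic is not new. It is a mixture likelihood ratio in the
sense of Xie and Siegmund~\cite{XS}. Up to its exponent and its two-sidedness,
it is the detectability score of Chan~\cite{Chan}, who already takes a mixing
weight of the order used here. Hu, Huang, Chen and Chan~\cite{HHCC} apply
related scores to multiple change-points and calibrate them by Markov's
inequality, as we do. The optimality results of~\cite{Chan,HHCC} are asymptotic
and concern coordinates that shift by a common amount, or by at least a given
amount. What we add is the short non-asymptotic power bound for arbitrary
vectors in Euclidean norm, which we have not seen elsewhere. The decomposition
of a non-central $\chi^2$ variable that it relies on is classical; see
Siegel~\cite{Siegel}. The lower bound is the standard second moment method for
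sparse vectors~\cite{Baraud,CCT}, with a random location as in~\cite{PCV}.

\section{Generic aggregation of local tests}\label{sec:generic}

\subsection{Grid and algorithm}

A grid $\cG$ is any set of integer pairs $(l,r)$ with $1\le r\le n/2$ and
$r+1\le l\le n-r+1$. We call $r$ the scale of the pair and attach to it the
real interval
\[
I_{l,r}=[l-r+1,\,l+r-1]\subset[2,n].
\]
This interval is free of change-points exactly when $\Gamma(\P_t)$ is constant
for $l-r\le t<l+r$. Suppose that a test $T_{l,r}\in\{0,1\}$ of this hypothesis
is given for each $(l,r)\in\cG$. Algorithm~1 of~\cite{PCV} can be stated as
follows.

\begin{quote}
\textbf{Algorithm.} Go through the scales in increasing order. \emph{Keep}
$I_{l,r}$ if $T_{l,r}=1$ and $I_{l,r}$ meets no interval kept at a smaller
scale. Return the midpoints $\hat\tau_1<\dots<\hat\tau_{\hat K}$ of the
connected components of the union of the kept intervals.
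\end{quote}

\subsection{General guarantee}

Let $\cK^*\subset[K]$ index the significant change-points. For each
$k\in\cK^*$, let $(\bar\tau_k,\bar r_k)\in\cG$ be a pair such that
\begin{equation}\label{eq:scale}
4(\bar r_k-1)<r_k\qquad\text{and}\qquad|\bar\tau_k-\tau_k|\le\bar r_k-1 .
\end{equation}
Denote by $\cA$ the event on which $T_{l,r}=0$ whenever $I_{l,r}$ contains no
change-point, and $T_{\bar\tau_k,\bar r_k}=1$ for all $k\in\cK^*$.

\begin{theorem}\label{th:generic}
Consider any grid, any tests, any distribution of the data, any $\cK^*$ and any
pairs satisfying~\eqref{eq:scale}. On $\cA$, the estimator $\hat\tau$ satisfies
\textbf{\upshape(NoSp)} and
\[
d(\hat\tau,\tau_k)\le\bar r_k-1<\frac{r_k}{4}\qquad\text{for all }k\in\cK^*.
\]
\end{theorem}

If $\cK^*=[K]$, each cell then contains exactly one estimate, and that estimate
is interior to the cell. Hence $\hat K=K$ and
$|\hat\tau_k-\tau_k|\le\bar r_k-1$ for every $k$.

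\section{Multivariate Gaussian change-points}\label{sec:gauss}

We now work in model~\eqref{eq:model}. Given $c_0>0$, call $\tau_k$ a
\emph{$c_0$-high-energy} change-point if the inequality
\begin{equation}\label{eq:energy}
r\Delta_k^2\ge c_0\,\sigma^2\,\psi(s_k,\gamma_r)
\end{equation}
holds at $r=r_k$. In that case, let $r_k^*\in(0,r_k]$ be the smallest positive
real number $r$ at which it holds.

We use the dyadic grid $\cG_D$ of~\cite{PCV}. Its set of scales $\cR$ consists
of the powers of two $1,2,4,\dots$ that are at most $n/2$. Its sets of
locations are $\cD_1=\{2,\dots,n\}$ and, for $r\ge2$,
\[
\cD_r=\{r+1+jr/2:\ j=0,1,\dots\}\cap[1,n-r+1]\ \cup\ \{n-r+1\}.
\]
Thus $|\cD_r|\le2n/r$ and $\sum_{r\in\cR}r\le n$, and every integer of
$[r+1,n-r+1]$ is within $r/4$ of $\cD_r$. The tests are functions of the CUSUM
vectors
\[
\bC_{l,r}=\frac1{\sigma\sqrt{2r}}
\Big(\sum_{t=l}^{l+r-1}y_t-\sum_{t=l-r}^{l-1}y_t\Big)\sim\cN(U_{l,r},I_p),
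\]
whose mean $U_{l,r}$ vanishes when $I_{l,r}$ contains no change-point.

\subsection{One test for all sparsities}

For $g>0$ and $x\in\R^p$, define
\[
M_g(x)=\prod_{i=1}^p\Big(1-\omega+\omega\sqrt{2/3}\;e^{x_i^2/6}\Big),
\qquad \omega=\min\big(1,\sqrt{g/p}\,\big).
\]
This is the likelihood ratio, with respect to pure noise, of a model in which
each coordinate has variance $3/2$ instead of $1$ with probability $\omega$. It
involves no sparsity parameter.

\begin{proposition}\label{prop:test}
Let $g>0$ and $X\sim\cN(U,I_p)$.
\begin{enumerate}
\item[(i)] If $U=0$, then $\P(M_g(X)\ge e^g)\le e^{-g}$.
\item[(ii)] If $U$ has $s\ge1$ non-zero coordinates and
$\|U\|^2\ge64\,\psi(s,g)$, then $\P(M_g(X)<e^g)\le2e^{-g}$.
\end{enumerate}
\end{proposition}

\subsection{Consequences}

For $(l,r)\in\cG_D$, we take
$T_{l,r}=\1\{M_{4\gamma_r}(\bC_{l,r})\ge e^{4\gamma_r}\}$, and we let
$\hat\tau$ be the output of the algorithm.

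\begin{theorem}\label{th:upper}
Let $c_0=2^{15}$. For any $\Theta$, with probability at least $1-\delta$, the
estimator $\hat\tau$ satisfies \textbf{\upshape(NoSp)} and, simultaneously for
all $c_0$-high-energy change-points,
\[
d(\hat\tau,\tau_k)<\frac{r_k^*}{4}\le\frac{r_k}{4}\,.
\]
If all change-points are $c_0$-high-energy, then on the same event $\hat K=K$
and $|\hat\tau_k-\tau_k|<r_k^*/4$ for every $k$.
\end{theorem}

The energy condition is that of~\cite{PCV}, where the conclusion is stated with
probability $1-6\delta$ and error $r_k^*/2$. As in that paper, the sparsities
and lengths are unknown, and arbitrarily many weak change-points may be
present.

\medskip\noindent
\textbf{Computational cost.} The grid has at most $4n$ elements. Once the
cumulative sums are stored, each test takes $O(p)$ operations. All the tests
together therefore take $O(np)$ operations, against $O(np\log(np))$
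in~\cite{PCV}.

\section{Minimax lower bound}\label{sec:lower}

Let $\cP(u,r,s)$ be the set of means $\Theta$, including the constant ones, all
of whose change-points satisfy $r_k=r$, $s_k=s$ and
\begin{equation}\label{eq:lower}
r\Delta_k^2\ge\frac{\sigma^2}{2}\Big[
s\log\Big(1+u\frac{\sqrt{p\log(n/r)}}{s}\Big)+u\log\frac nr\Big].
\end{equation}

\begin{theorem}\label{th:lower}
For any $u\in(0,1/2]$ and any integers $1\le r\le n/4$ and $1\le s\le p$,
\[
\inf_{\hat\tau}\ \sup_{\Theta\in\cP(u,r,s)}\P_\Theta(\hat K\ne K)\ge\frac14\,.
\]
\end{theorem}

This implies Theorem~2 of~\cite{PCV}, which has $u<1/8$ and the larger class
defined by $r_k\ge r$ and $s_k\le s$. For fixed $u$ and $\delta$, the
right-hand side of~\eqref{eq:lower} is of order $\sigma^2\psi(s,\gamma_r)$. The
energy condition of Theorem~\ref{th:upper} is therefore optimal up to a
constant, for each length and each sparsity.

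\section{Discussion}

\paragraph{Choice of the statistic.}
The weight $\omega$ is small enough that the lower fluctuations of $\log M_g$
under the null are of order at most $g$. A signal has to add a comparable
amount to $\log M_g$. Solving for the energy that does so gives
$s\log(1+g/(s\omega))+g$, which is of order $\psi(s,g)$. This is why the sparse
and dense regimes never have to be distinguished. We use the exponent $x^2/6$
rather than Chan's $x^2/4$ so that the factors of $M_g$ have finite variance.
The constant $2^{15}$ has not been optimized.

\paragraph{Other models.}
The coupling is specific to Gaussian noise. We do not revisit the tests
of~\cite{PCV} for sub-Gaussian noise, covariance changes or nonparametric
changes. Theorem~\ref{th:generic} applies to those tests unchanged.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:generic}}

On $\cA$, every kept interval contains a change-point. By construction, two
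kept intervals that meet have the same scale.

\paragraph{No spurious change-point.}
Let $C$ be a component and let $c$ be its midpoint. The interval $C$ is
centered at $c$ and contains a change-point. Hence it contains every point of
$\{\tau_0,\dots,\tau_{K+1}\}$ that is nearest to $c$. Since $C\subset[2,n]$,
neither $\tau_0$ nor $\tau_{K+1}$ is such a point, so $c$ lies in a cell.
Moreover, if $c$ lies in the cell of $\tau_k$, then $\tau_k\in C$. The
components are disjoint, so no cell contains two midpoints.

\paragraph{Detection.}
Fix $k\in\cK^*$. Put $\rho=\bar r_k-1$ and $B=[\tau_k-2\rho,\tau_k+2\rho]$. We
claim that
\begin{equation}\label{eq:trap}
\text{a kept interval of scale at most $\bar r_k$ that meets $B$ contains
$\tau_k$ and lies in $B$.}
\end{equation}
Indeed, such an interval has length at most $2\rho$. The change-point that it
contains is thus within $4\rho<r_k$ of $\tau_k$, and must be $\tau_k$. The
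interval then lies in $B$.

By~\eqref{eq:scale}, $I_{\bar\tau_k,\bar r_k}\subset B$. Its test rejects, so
either it is kept or it meets a kept interval of smaller scale. In both cases,
some kept interval $I$ satisfies the hypothesis of~\eqref{eq:trap}. The
component $C$ of $I$ is made of the kept intervals linked to $I$ by a chain of
overlaps, and these all have the scale of $I$. Applying~\eqref{eq:trap} along
each chain gives $\tau_k\in C\subset B$. So $C$ has one endpoint in
$[\tau_k-2\rho,\tau_k]$ and the other in $[\tau_k,\tau_k+2\rho]$, and its
midpoint is within $\rho$ of $\tau_k$. \qed

\subsection{Proof of Proposition~\ref{prop:test}}\label{sec:prooftest}

Let $Z\sim\cN(0,I_p)$. Completing the square gives, for $a\in\R$ and
$\lambda>-1/2$,
\begin{equation}\label{eq:laplace}
\E e^{-\lambda(Z_1+a)^2}
=(1+2\lambda)^{-1/2}\exp\Big(-\frac{\lambda a^2}{1+2\lambda}\Big).
\end{equation}
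For $y\ge0$, write $L(y)=\sqrt{2/3}\,e^{y/6}$ and
$W(y)=1-\omega+\omega L(y)$, so that $M_g(x)=\prod_iW(x_i^2)$. Both functions
are increasing, and $3/4\le L(0)\le W(0)\le1$.

\paragraph{Step 1: Pure noise.}
By~\eqref{eq:laplace}, $\E L(Z_1^2)=1$ and $\E L(Z_1^2)^2=2/\sqrt3$. Thus
$\E M_g(Z)=1$, and (i) is Markov's inequality. Next, the identity
$1/W=1-(W-1)+(W-1)^2/W$ gives
\[
\E\frac1{W(Z_1^2)}\le1+\frac43\,\omega^2\Big(\frac2{\sqrt3}-1\Big)
\le e^{\omega^2}.
\]
Hence $\E[1/M_g(Z)]\le e^{p\omega^2}\le e^g$, and Markov's inequality yields
\begin{equation}\label{eq:null}
\P\big(M_g(Z)<e^{-2g}\big)\le e^{-g}.
\end{equation}

\paragraph{Step 2: Coupling.}
Independently for each $i$, and independently of $Z$, let $V_i$ be the sum of a
Poisson$(U_i^2/2)$ number of independent $\chi^2_2$ variables. For
$\lambda\ge0$,
\[
\E e^{-\lambda V_i}
=\exp\Big(\frac{U_i^2}{2}\Big(\frac1{1+2\lambda}-1\Big)\Big)
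=\exp\Big(-\frac{\lambda U_i^2}{1+2\lambda}\Big).
\]
By~\eqref{eq:laplace}, $Z_i^2+V_i$ and $X_i^2$ have the same Laplace transform.
The statistic depends only on the squared coordinates, so we may assume that
\begin{equation}\label{eq:coupling}
X_i^2=Z_i^2+V_i,\qquad i=1,\dots,p.
\end{equation}
Here $V_i\ge0$, and $V_i=0$ outside the support $S$ of $U$. Put $V=\sum_iV_i$.
Taking $\lambda=1/6$ gives $\E e^{-V/6}=e^{-\|U\|^2/8}$, so that
\begin{equation}\label{eq:V}
\P(V<v)\le\exp\big(v/6-\|U\|^2/8\big)\qquad\text{for all }v\in\R.
\end{equation}

\paragraph{Step 3: Convexity.}
Set $\eta=3\omega/4$ and $\phi(v)=\log(1-\eta+\eta e^v)$. The function $\phi$
is increasing and convex. The ratio $\omega L/W$ is non-decreasing, and it is
at least $\eta$ at $0$. Therefore, for $y,v\ge0$,
\[
\frac{W(y+v)}{W(y)}=1+\frac{\omega L(y)}{W(y)}\big(e^{v/6}-1\big)
\ge e^{\phi(v/6)}.
\]
Together with~\eqref{eq:coupling} and Jensen's inequality, this gives
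\begin{equation}\label{eq:jensen}
\log M_g(X)-\log M_g(Z)\ \ge\ \sum_{i\in S}\phi(V_i/6)
\ \ge\ s\,\phi\Big(\frac{V}{6s}\Big).
\end{equation}

\paragraph{Step 4: Conclusion.}
Write $\psi=\psi(s,g)$ and $t=3g/s$. Since $e^t-1\le te^t$,
\[
\phi\big(t+\log(1+t/\eta)\big)=\log\big(1+\eta(e^t-1)+te^t\big)\ge t .
\]
Since $g/\omega=\max(g,\sqrt{pg})$, we have $s\log(1+g/(s\omega))\le\psi$, and
hence
\[
s\big[t+\log(1+t/\eta)\big]=3g+s\log\Big(1+\frac{4g}{s\omega}\Big)
\le3g+4s\log\Big(1+\frac{g}{s\omega}\Big)\le7\psi .
\]
So if $V\ge42\psi$, the right-hand side of~\eqref{eq:jensen} is at least
$st=3g$. If in addition $M_g(Z)\ge e^{-2g}$, then $M_g(X)\ge e^g$.
By~\eqref{eq:null} and~\eqref{eq:V},
\[
\P\big(M_g(X)<e^g\big)\le e^{-g}+e^{7\psi-\|U\|^2/8}
\le e^{-g}+e^{-\psi}\le2e^{-g}. \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{th:upper}}

The function $\psi(s,\cdot)$ is increasing and, by concavity,
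$\psi(s,4g)\le4\psi(s,g)$. We state the passage from tests to change-points as
a lemma, since it is used again in Appendix~\ref{sec:original}.

\begin{lemma}\label{lem:grid}
Let $\kappa>0$. Suppose that tests $(T_{l,r})_{(l,r)\in\cG_D}$ satisfy
\begin{align*}
\P(T_{l,r}=1)&\le\alpha_r\quad\text{if }U_{l,r}=0,\\
\P(T_{l,r}=0)&\le\alpha_r\quad\text{if $U_{l,r}$ has $s\ge1$ non-zero
coordinates and }\|U_{l,r}\|^2\ge\kappa\,\psi(s,\gamma_r).
\end{align*}
Then the conclusions of Theorem~\ref{th:upper} hold with $c_0=128\kappa$, with
probability at least $1-\sum_{r\in\cR}|\cD_r|\alpha_r$.
\end{lemma}

\begin{proof}
Each pair $(l,r)$ falls in at most one of the two cases. By a union bound, with
the stated probability, all the tests in the first case accept and all those in
the second case reject. By Theorem~\ref{th:generic}, it is now enough to find,
for each high-energy $\tau_k$, a pair $(\bar\tau,\bar r)$ in the second case
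that satisfies~\eqref{eq:scale} and $\bar r-1<r_k^*/4$.

Let $\bar r\ge1$ be the largest power of two with $4(\bar r-1)<r_k^*$. By
maximality, $\bar r>r_k^*/8$. Also $2\bar r-1\le r_k$: this is clear if
$\bar r=1$, and otherwise $2\bar r\le4(\bar r-1)<r_k$. In particular,
$\bar r\in\cR$ and $\tau_k\in[\bar r+1,n-\bar r+1]$. Choose
$\bar\tau\in\cD_{\bar r}$ with
$|\bar\tau-\tau_k|\le\lfloor\bar r/4\rfloor\le\bar r-1$.
Then~\eqref{eq:scale} holds. The window $[\bar\tau-\bar r,\bar\tau+\bar r)$
lies in $[\tau_{k-1},\tau_{k+1})$, so
\[
U_{\bar\tau,\bar r}=\sqrt{\frac{\bar r}{2}}
\Big(1-\frac{|\bar\tau-\tau_k|}{\bar r}\Big)
\frac{\theta_{\tau_k}-\theta_{\tau_k-1}}{\sigma}\,.
\]
This vector has $s_k$ non-zero coordinates. Since $\gamma_{r_k^*}\ge\log2$, we
have $\gamma_{\bar r}\le\gamma_{r_k^*}+\log8\le4\gamma_{r_k^*}$. Therefore
\[
\|U_{\bar\tau,\bar r}\|^2\ge\frac{\bar r\Delta_k^2}{4\sigma^2}
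\ge\frac{r_k^*\Delta_k^2}{32\sigma^2}
\ge\frac{c_0}{32}\,\psi(s_k,\gamma_{r_k^*})
\ge\kappa\,\psi(s_k,\gamma_{\bar r}).\qedhere
\]
\end{proof}

By Proposition~\ref{prop:test} with $g=4\gamma_r$, the tests of
Section~\ref{sec:gauss} satisfy the hypotheses of the lemma with $\kappa=256$
and $\alpha_r=2(r\delta/n)^4$. Finally,
\[
\sum_{r\in\cR}|\cD_r|\alpha_r\le4\delta^4\sum_{r\in\cR}(r/n)^3
\le\delta\sum_{r\in\cR}r/n\le\delta. \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{th:lower}}

Set $\beta=\log(n/r)$ and $m=\lfloor n/r\rfloor-2$, and let
\[
a=\frac12\log\Big(1+\frac{u\sqrt{p\beta}}{s}\Big),\qquad b=\frac{u\beta}{2s}\,.
\]
Draw $j$ uniformly in $[m]$. Independently, draw $\xi$ uniformly among the
vectors of $\{-1,0,1\}^p$ whose support $S$ has size $s$. Define
\[
\theta_t=\sigma\sqrt{(a+b)/r}\;\xi\,\1\{jr<t\le(j+1)r\}.
\]
This mean has two change-points. Both have length $r$ and sparsity $s$, and
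they satisfy~\eqref{eq:lower} with equality. Let $\bar\P$ be the resulting law
of the data, and let $\P_0$ be their law when $\Theta=0$.

Let $\Theta'$ be an independent copy of $\Theta$, with support $S'$, and put
$N=|S\cap S'|$. The two time blocks coincide with probability $1/m$ and are
otherwise disjoint. Expanding the squared likelihood ratio and averaging over
the signs gives
\[
\chi^2(\bar\P,\P_0)=\E e^{\langle\Theta,\Theta'\rangle/\sigma^2}-1
=\frac{\E\big[\cosh(a+b)^N\big]-1}{m}\,.
\]
Let $w=\cosh a-1$. Using $\sqrt{1+x}\le1+x/2$, we get
$w\le(e^a-1)^2/2\le u^2p\beta/(8s^2)$. A fixed set $J$ is contained in $S'$
with probability at most $(s/p)^{|J|}$, so
\[
\E(1+w)^N=\E\sum_{J\subset S}w^{|J|}\1\{J\subset S'\}
\le(1+ws/p)^s\le e^{u^2\beta/8}.
\]
Since $\cosh(a+b)\le e^b(1+w)$ and $N\le s$, it follows that
\[
\E\big[\cosh(a+b)^N\big]\le e^{u\beta/2+u^2\beta/8}\le\sqrt{n/r}\,.
\]
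For $x=n/r\ge4$, we have $\sqrt x-1\le x/4\le x-3\le m$. Hence
$\chi^2(\bar\P,\P_0)\le1$, and by the Cauchy--Schwarz inequality the total
variation distance between $\bar\P$ and $\P_0$ is at most $1/2$. Every
estimator thus satisfies $\P_0(\hat K\ne0)+\bar\P(\hat K=0)\ge1/2$. One of the
two terms is at least $1/4$, which proves the theorem. \qed

\section{The original tests}\label{sec:original}

Fix $(l,r)\in\cG_D$, and write $X=\bC_{l,r}$, $U=U_{l,r}$ and
$\gamma=\gamma_r$. For integers $x\ge1$, set
\[
N_x=\#\{i:|X_i|>x\},\qquad w_x=\P(|Z_1|>x)\le e^{-x^2/2},\qquad
\delta_x=\frac{6\delta r}{\pi^2x^2|\cD_r|n}\,.
\]
Let $q_x$ be the least $q$ such that $\P(\mathrm{Bin}(p,w_x)>q)\le\delta_x$.
The test of~\cite{PCV} rejects when at least one of the following holds:
\begin{enumerate}
\item[(a)] $\|X\|^2-p>4\big(\sqrt{p(\gamma+\log2)}+\gamma+\log2\big)$;
\item[(b)] $N_x>q_x$ for some integer $x\ge1$;
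\item[(c)] for some power of two $m\le p$, the $m$ largest values of $X_i^2$
sum to more than $4m\log(2ep/m)+4\gamma$.
\end{enumerate}

\begin{proposition}\label{prop:original}
With these tests, the conclusions of Theorem~\ref{th:upper} hold with
probability at least $1-6\delta$, for some numerical constant $c_0$.
\end{proposition}

\begin{proof}
We use four standard tail bounds. For $t>0$, and for a binomial variable $B$
with mean $\mu$, each of the events
\[
\chi^2_p>p+2\sqrt{pt}+2t,\qquad \chi^2_p<p-2\sqrt{pt},\qquad
B>\mu+\sqrt{2\mu t}+t,\qquad B<\mu-\sqrt{2\mu t}
\]
has probability at most $e^{-t}$; see \cite[Lemma 1]{LM} and
\cite[Chapter 2]{BLM}. The symbol $\lesssim$ hides numerical constants.

We may assume that $\delta<1/6$, so that $\gamma>2$. We apply
Lemma~\ref{lem:grid} with $\alpha_r=\sum_x\delta_x+2e^{-3\gamma/2}$. This
suffices because
\[
\sum_{r\in\cR}|\cD_r|\alpha_r
\le\delta+4\delta^{3/2}\sum_{r\in\cR}\sqrt{r/n}
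\le\delta+4(1+\sqrt2)\delta^{3/2}\le5\delta .
\]

\emph{Step 1: Level.} If $U=0$, then (a) has probability at most $e^{-2\gamma}$
and (b) has probability at most $\sum_x\delta_x$. Since
$\E e^{3\chi^2_m/8}=2^m$ and $\binom pm\le(ep/m)^m$, the probability of (c) is
at most
\[
\sum_{m=1}^p\binom pm2^m\Big(\frac{2ep}{m}\Big)^{-3m/2}e^{-3\gamma/2}
\le e^{-3\gamma/2}\sum_{m\ge1}(2e)^{-m/2}\le e^{-3\gamma/2}.
\]
The three bounds sum to at most $\alpha_r$.

\emph{Step 2: A good event.} Let $U$ have support $S$ of size $s\ge1$. The
tests depend only on the $X_i^2$, so we may use the
coupling~\eqref{eq:coupling}. Let $N_x^S$ count the coordinates in $S$ with
$|X_i|>x$. Put $A=\sqrt{p\gamma}$ and $t_x=\log(1/\delta_x)$, and note that
$t_x\le2\gamma+2\log x\le2\gamma x$. By~\eqref{eq:V} and the lower tail bounds,
with probability at least $1-\alpha_r$,
\[
V\ge\tfrac34\|U\|^2-12\gamma,\qquad \|Z\|^2\ge p-2\sqrt2A,\qquad
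N_x-N_x^S\ge(p-s)w_x-\sqrt{2pw_xt_x}\ \ \text{for all }x.
\]
Suppose that these inequalities hold and that the test accepts. We show that
$V\lesssim\psi(s,\gamma)$, and hence that $\|U\|^2\lesssim\psi(s,\gamma)$. This
gives the second hypothesis of Lemma~\ref{lem:grid}, for a large enough
numerical $\kappa$.

\emph{Step 3: The bound on $V$.} If $s\ge A$, then
$s\log(1+A/s)\ge A\log2$. As (a) fails,
$V=\|X\|^2-\|Z\|^2\lesssim A+\gamma\lesssim\psi(s,\gamma)$.

Now let $s<A$. As (b) fails, $N_x\le q_x\le pw_x+\sqrt{2pw_xt_x}+t_x$. Using
$\sqrt x\le e^{x^2/8}$, we obtain
\begin{equation}\label{eq:count}
N_x^S\le sw_x+2\sqrt{2pw_xt_x}+t_x\le5Ae^{-x^2/8}+2\gamma x .
\end{equation}
Let $Y_1\ge\dots\ge Y_s$ be the ordered values of $X_i^2$ for $i\in S$. Put
$\Lambda_j=\log(10A/j)$ and $m=\min(s,\lfloor5\sqrt{\gamma A}\rfloor)\ge1$.

For $m<j\le s$, take $x=\lceil\sqrt{8\Lambda_j}\,\rceil$. Since $A/j>1$, we
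have $x\le6A/j$. Since $j^2>25\gamma A$, the bound~\eqref{eq:count} gives
$N_x^S\le j/2+12\gamma A/j<j$. Thus $Y_j\le x^2\lesssim\Lambda_j$.

For the first $m$ values, we use that (c) fails at the largest power of two not
exceeding $m$. This gives
\[
Y_1+\dots+Y_m\le8m\log(2ep/m)+8\gamma\le24m\Lambda_m+8\gamma,
\]
where the last step holds because $p/m=A^2/(\gamma m)\le25(A/m)^3$.

The sequence $(\Lambda_j)$ is decreasing and $s!\ge(s/e)^s$. Summing the two
bounds, we conclude that
\[
V\le\sum_{j=1}^sY_j\lesssim\gamma+\sum_{j=1}^s\Lambda_j
\le\gamma+s\log\frac{10eA}{s}\lesssim\psi(s,\gamma).\qedhere
\]
\end{proof}

\end{document}
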